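\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[enableskew]{youngtab}
\title[Skew Q-functions equal to Schur's Q-functions]{Skew Q-functions equal to Schur's Q-functions:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}{Example}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\DD}{D_{\lambda/\mu}}
\newcommand{\ov}{\overline}

\begin{document}

\begin{abstract}
We give a short proof of Salmasian's classification of the equalities
$Q_{\lambda/\mu}=Q_\nu$. It compares the two highest coefficients in one
variable and does not use the shifted Littlewood-Richardson rule.
\end{abstract}

\maketitle

\section{Introduction}

Many questions about Schur functions have natural counterparts for Schur's
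Q-functions. One of them asks when a skew function is a single element of the
basis. For Schur functions the answer is due to Bessenrodt and Kleshchev
\cite{BK} and to van Willigenburg \cite{Wi}. For Q-functions it is due to
Salmasian \cite{Sa}, who found four families of shapes; the family of
rectangles goes back to Worley \cite{Wo}. Schure \cite{Sc} later solved the
more general problem $Q_{\lambda/\mu}=kQ_\nu$. Both \cite{Sa} and \cite{Sc}
work with the amenable tableaux of Stembridge's shifted Littlewood-Richardson
rule \cite{St}. In \cite{Sa}, a long case analysis produces two such tableaux
on each shape outside the four families, and further arguments show that each
shape inside them has only one.

Here we prove Salmasian's theorem without any rule for the
Littlewood-Richardson coefficients. We first observe that the four families
are described by their minimal and maximal boxes. We then view
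$Q_{\lambda/\mu}$ as a polynomial in its first variable. The leading
coefficient sets up an induction, and one inequality for the next coefficient,
(\ref{key}) below, replaces the case analysis. The converse follows from a
comparison of degrees. Some elementary tools are shared with
\cite{De,GS,Sa,Sc}; we credit them where they appear and include their proofs.

Section \ref{prelim} fixes notation and states the two textbook facts that we
quote. Section \ref{result} contains the theorem and its proof.

\section{Q-functions and shifted diagrams}\label{prelim}

A {\it box} is an element of $\cS=\{(i,j)\in\mathbb Z^2\mid i\leq j\}$, drawn
in row $i$ and column $j$ as in a matrix. We order $\cS$ coordinatewise and
put $e=(1,1)$. The {\it diagonal} of a box $b$ is $b+\mathbb Ze$, and the
{\it main diagonal} is $\mathbb Ze$. Two boxes are {\it neighbors} if they
share an edge. An {\it ideal} of a poset is a downward closed subset.

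For a distinct partition $\lambda=\{\lambda_1>\cdots>\lambda_l\}$, of length
$\ell(\lambda)=l\geq0$, let
$$
D_\lambda=\{(i,j)\mid 1\leq i\leq l,\ i\leq j<i+\lambda_i\}.
$$
These sets are the finite ideals of $\cS^+=\{(i,j)\in\cS\mid i\geq1\}$. All
partitions below are distinct. We put $\lambda_1=0$ if $\lambda$ is empty,
$\delta_n=\{n>n-1>\cdots>1\}$, and $\DD=D_\lambda\setminus D_\mu$ when
$D_\mu\subseteq D_\lambda$.

A {\it diagram} is a finite set $D\subset\cS$ which is {\it convex}: any box
lying between two boxes of $D$ in the order of $\cS$ belongs to $D$. Each $\DD$
is a diagram. Conversely, any diagram can be moved into $\cS^+$ by a multiple
of $e$, and it then equals some $\DD$, with $D_\lambda$ the ideal it generates.

\begin{definition}
A tableau on a diagram $D$ is a filling of $D$ by the letters
$\ov1<1<\ov2<2<\cdots$, weakly increasing along rows and down columns, with no
$\ov k$ repeated in a row and no $k$ repeated in a column. Its weight is
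$x_1^{a_1}x_2^{a_2}\cdots$, where $a_k$ counts the entries $k$ and $\ov k$.
The sum of the weights of all tableaux on $D$ is denoted by $Q_D$.
\end{definition}

Diagrams which are translates of each other have the same function. We write
$Q_\lambda$ and $Q_{\lambda/\mu}$ for the functions of $D_\lambda$ and $\DD$,
with $Q_{\lambda/\mu}=0$ if $D_\mu\not\subseteq D_\lambda$, and we put
$P_\lambda=2^{-\ell(\lambda)}Q_\lambda$. The only results that we use without
proof are the following; see \cite[III.5 and III.8]{Ma} or \cite{St}.
\begin{itemize}
\item[(F1)] Each $Q_{\lambda/\mu}$ is a symmetric function, and the $Q_\nu$
are linearly independent.
\item[(F2)] There are numbers $f^\lambda_{\mu\nu}$ such that
$$
P_\mu P_\nu=\sum_\lambda f^\lambda_{\mu\nu}P_\lambda
\qquad\text{and}\qquad
Q_{\lambda/\mu}=\sum_\nu f^\lambda_{\mu\nu}Q_\nu .
$$
In particular $f^\lambda_{\mu\nu}=f^\lambda_{\nu\mu}$.
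\end{itemize}

Inequalities between power series are meant monomial by monomial. If $E$ and
$E\cup\{b\}$ are diagrams and $b\notin E$, then restricting tableaux to
$\{b\}$ and to $E$ gives
\begin{equation}\label{onebox}
Q_{E\cup\{b\}}\leq Q_1Q_E,\quad
\text{with equality if $b$ has no neighbor in $E$.}
\end{equation}
Indeed, in the latter case $b$ is alone in its row and column, by convexity.

For an integer $n$ let $\sigma_n(i,j)=(n+1-j,n+1-i)$. This reflection of $\cS$
reverses the order, preserves each diagonal, and exchanges rows with columns.
The next lemma is \cite[Theorem IV.13]{De}; see also \cite[\S3]{Sc}.

\begin{lemma}\label{reflect}
For any diagram $D$ we have $Q_{\sigma_nD}=Q_D$.
\end{lemma}

\begin{proof}
Reflect a tableau with entries at most $M$, and replace each $k$ by
$\ov{M+1-k}$ and each $\ov k$ by $M+1-k$. This reverses the alphabet and
exchanges barred with unbarred letters, so the result is a tableau. Hence
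$Q_{\sigma_nD}(x_1,\dots,x_M)=Q_D(x_M,\dots,x_1)$ for all $M$. Now use (F1).
\end{proof}

\section{The main result}\label{result}

We keep the terminology of \cite{Sa}.

\begin{definition}
A diagram $D$ is strange if $Q_D$ is one of the functions $Q_\nu$.
\end{definition}

\begin{theorem}[Salmasian]\label{main}
The diagram $\DD$ is strange if and only if it is a translate of a diagram
$D_{\alpha/\beta}$ from one of the following families.
\begin{itemize}
\item[(i)] $\alpha$ is arbitrary and $\beta$ is empty.
\item[(ii)] $\alpha=\delta_m$ and $0<\ell(\beta)<m-1$.
\item[(iii)] $\alpha=\{p+q+r>p+q+r-1>\cdots>p\}$ and $\beta=\delta_q$, with
$p,q\geq1$ and $r\geq0$.
\item[(iv)] $\alpha=\{p+q>p+q-1>\cdots>p+q-r\}$ and
$\beta=\{q>q-1>\cdots>q-r\}$, with $p\geq1$ and $q>r\geq0$.
\end{itemize}
\end{theorem}

The empty diagram is strange and belongs to (i). For the other diagrams we
restate the list in terms of the order.

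\begin{definition}
A nonempty diagram is of
\begin{itemize}
\item[$\bullet$] type A if it has a least box, which is on the main diagonal;
\item[$\bullet$] type B if it has a greatest box, which is on the main diagonal;
\item[$\bullet$] type C if it has both a least and a greatest box.
\end{itemize}
\end{definition}

\begin{lemma}\label{types}
Up to translation by multiples of $e$, the diagrams of types A, B and C are
exactly the nonempty diagrams in the families {\rm(i)--(iv)}.
\end{lemma}

\begin{proof}
The diagrams with least box $(1,1)$ are the nonempty finite ideals of $\cS^+$.
Thus type A corresponds to (i).

By convexity, the diagrams of type C whose least box is in row $1$ are the sets
\begin{equation}\label{interval}
\{(i,j)\in\cS\mid 1\leq i\leq h,\ q<j\leq n\},\qquad 1\leq h\leq n,\quad 0\leq q<n.
\end{equation}
Those with $q=0$ are of type A. Those with $0<q<h$ form (iii), with $p=n-h+1$
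and $r=h-q-1$. Those with $q\geq h$ form (iv), with $p=n-q$ and $r=h-1$.

The diagrams in $\cS^+$ with greatest box $(m,m)$ are the $D_{\delta_m/\beta}$
with $\ell(\beta)\leq m-1$. If $\ell(\beta)=0$ the diagram is of type A. If
$\ell(\beta)=m-1$ it lies in column $m$, so it is of type C. The others form
(ii).
\end{proof}

Theorem \ref{main} will therefore follow from Propositions \ref{necessity} and
\ref{sufficiency} below.

\subsection{Removing the rim}

For a diagram $D$ put
$$
R=\{b\in D\mid b-e\notin D\},\qquad D^-=D\setminus R=D\cap(D+e).
$$
We call $R$ the {\it rim} of $D$. It contains all minimal boxes of $D$. It is
also an ideal of $D$: if $a\in D^-$ and $a\leq b\in D$, then
$a-e\leq b-e\leq b$, so $b\in D^-$.

The rim meets each diagonal at most once. Consequently, if $A\subseteq R$, each
edge-connected component of $A$ is a path which runs from its southwest end to
its northeast end by steps up and to the right. Let $c(A)$ be the number of
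components. The following is the usual branching rule, with $t$ as the first
variable and $x$ standing for the others.

\begin{lemma}\label{branch}
For any diagram $D$ with rim $R$,
$$
Q_D(t,x)=\sum_{A\text{ ideal of }R}2^{c(A)}\,t^{|A|}\,Q_{D\setminus A}(x).
$$
\end{lemma}

\begin{proof}
In a tableau on $D$, the entries $\ov1$ and $1$ occupy an ideal $A$ of $D$. If
$A$ contained both $b-e$ and $b$, it would contain the box just above $b$,
whose entry could be neither $\ov1$ nor $1$. Hence $A\subseteq R$.

Conversely, let $A$ be an ideal of $R$. A filling of $A$ by $\ov1$ and $1$ is a
tableau exactly when each box with a left neighbor in $A$ holds $1$ and each
box with a lower neighbor in $A$ holds $\ov1$. This fixes every entry except
the one at the southwest end of each component, which is free. Each of these
$2^{c(A)}$ fillings is completed by an arbitrary tableau on $D\setminus A$ in
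the remaining letters.
\end{proof}

From now on, degrees and leading coefficients refer to $t$. For
$D\neq\emptyset$ the lemma shows that
\begin{equation}\label{top}
Q_D\text{ has degree }|R|\text{ and leading coefficient }2^{c(R)}Q_{D^-}.
\end{equation}
The rim of $D_\nu$ is its first row. So for nonempty $\nu$ the function $Q_\nu$
has degree $\nu_1$ and leading coefficient $2Q_{\nu^-}$, where
$\nu^-=\{\nu_2>\nu_3>\cdots\}$. For fixed $\nu_1$ these leading coefficients
are linearly independent. Hence any nonzero linear combination satisfies
\begin{equation}\label{degree}
\deg\sum_\nu a_\nu Q_\nu=\max\{\nu_1\mid a_\nu\neq0\}.
\end{equation}

Let $R_1,\dots,R_m$ be the rims of the nonempty diagrams among
$D,D^-,(D^-)^-,\dots$. These sets were introduced in \cite{Sa}, where they are
shown to be connected when $D$ is strange. We obtain this from the leading
monomial, as computed in \cite[\S3]{GS}; compare also \cite[\S3]{Sc}.

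\begin{lemma}\label{peel}
If $D\neq\emptyset$ and $Q_D=Q_\nu$, then $R$ is connected, $|R|=\nu_1$, and
$Q_{D^-}=Q_{\nu^-}$.
\end{lemma}

\begin{proof}
By repeated use of (\ref{top}), the lexicographically largest terms of $Q_D$
and $Q_\nu$ are
$$
\prod_{k=1}^m2^{c(R_k)}x_k^{|R_k|}\qquad\text{and}\qquad
\prod_{k=1}^{\ell(\nu)}2x_k^{\nu_k}.
$$
Thus $m=\ell(\nu)$, $|R_k|=\nu_k$ and $\sum_kc(R_k)=m$, so every $R_k$ is
connected. Now (\ref{top}) gives $2Q_{D^-}=2Q_{\nu^-}$.
\end{proof}

\subsection{The shape of a strange diagram}

The main step is to compare the coefficients just below the leading ones.

\begin{lemma}\label{alone}
Let $D$ be strange, and suppose that some maximal box $b$ of $D$ is the only
box of $D$ on its diagonal. Then $D$ is of type A or C.
\end{lemma}

\begin{proof}
Let $Q_D=Q_\nu$ and $n=\nu_1$. By Lemma \ref{peel} the rim $R$ is a path of $n$
boxes, and by hypothesis $b\in R$. We claim that $R$ lies in one row or in one
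column.

We may assume $n\geq2$. Apply Lemma \ref{branch} to $D$ and to $D_\nu$, and
equate the coefficients of $t^{n-1}$. Together with (\ref{onebox}) and Lemma
\ref{peel}, this gives
\begin{equation}\label{key}
\sum_{a\text{ maximal in }R}2^{c(R\setminus\{a\})}\,Q_{D^-\cup\{a\}}
\;=\;2\,Q_{(D_\nu)^-\cup\{(1,n)\}}\;\leq\;2\,Q_1Q_{D^-}.
\end{equation}
Every neighbor of $b$ in $D$ is smaller than $b$, and so lies in the ideal $R$.
By (\ref{onebox}), the term $a=b$ of the sum is therefore
$2^{c(R\setminus\{b\})}Q_1Q_{D^-}$. This is already at least as large as the
right side of (\ref{key}). All terms of the sum are nonzero and have
nonnegative coefficients, so there is no other term, and
$c(R\setminus\{b\})=1$. In other words, $b$ is the greatest box of the path $R$
and is one of its ends. If $b$ is the northeast end, the path has no upward
step. If $b$ is the southwest end, it has no step to the right. This proves the
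claim.

It follows that $R$, and hence $D$, has a least box $u$. If $D=R$, then $D$ is
of type C. Otherwise choose $a\in D^-$. Then $u\leq a-e$, so $u+(0,1)$ and
$u+(1,0)$ lie between $u$ and $a$. If $u$ were off the main diagonal, both
would be in $\cS$, hence in $D$ by convexity, and hence in $R$ because $u$ is
least. This contradicts the claim. So $D$ is of type A.
\end{proof}

\begin{proposition}\label{necessity}
Every nonempty strange diagram $D$ is of type A, B or C.
\end{proposition}

\begin{proof}
We use induction on $|D|$. If some maximal box of $D$ is alone on its diagonal,
Lemma \ref{alone} applies. If some minimal box is alone on its diagonal, Lemma
\ref{alone} applies to a reflection of $D$, which is strange by Lemma
\ref{reflect}; then $D$ is of type B or C.

In the remaining case, convexity shows that all maximal boxes of $D$ lie in
$D\cap(D+e)=D^-$ and that all minimal boxes lie in $D\cap(D-e)=D^--e$. The
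first of these sets is upward closed in $D$, and symmetrically the second is
downward closed. So $D$ has the same maximal boxes as $D^-$ and the same
minimal boxes as $D^--e$. The diagram $D^-$ is nonempty, smaller than $D$, and
strange by Lemma \ref{peel}. By induction it is of type A, B or C. Each type is
a condition on the number of minimal and maximal boxes and on their diagonals,
so $D$ is of the same type.
\end{proof}

\subsection{Proof of sufficiency}

Besides degrees, we use the symmetry of the numbers $f^\lambda_{\mu\nu}$ under
complementation in a staircase. It is familiar as Poincar\'e duality in the
Schubert calculus of orthogonal Grassmannians \cite{Pr}, and here it comes
directly from Lemma \ref{reflect}.

\begin{proposition}\label{sufficiency}
Every diagram $D$ of type A, B or C is strange.
\end{proposition}

\begin{proof}
A diagram of type A is a translate of some $D_\nu$, and a diagram of type B is
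the reflection of one of type A. So both are strange.

For type C we use induction on $|D|$. Take $D$ in the form (\ref{interval}). If
$q\geq h$, then $D$ is a rectangle, and we slide it to the left until $q=h-1$.
Thus we may assume that $D=\DD$, where
$$
\lambda=\{n>n-1>\cdots>n-h+1\},\qquad\mu=\delta_q,\qquad q<h.
$$

The reflection $\sigma_n$ maps $D_{\delta_n}$ to itself and takes its last
column to its first row. For a partition $\kappa$ with $\kappa_1\leq n$, define
$\kappa^*$ by $D_{\kappa^*}=\sigma_n(D_{\delta_n}\setminus D_\kappa)$. Then
$D_\kappa$ has $n-\kappa^*_1$ boxes in column $n$. In particular
$\lambda^*_1=n-h$.

Suppose that $f^\lambda_{\mu\nu}\neq0$. Since
$f^\lambda_{\nu\mu}=f^\lambda_{\mu\nu}$, we have $D_\nu\subseteq D_\lambda$,
and $Q_\mu$ occurs in $Q_{\lambda/\nu}$. The latter function equals
$Q_{\nu^*/\lambda^*}$ by Lemma \ref{reflect}. By (F2), $P_{\nu^*}$ occurs in
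$P_{\lambda^*}P_\mu$, and (\ref{degree}) gives
$$
\nu^*_1\leq\deg(P_{\lambda^*}P_\mu)=n-h+q<n.
$$
So $D_\nu$ meets column $n$, which means that $\nu_1=n$.

All terms of $Q_D=\sum_\nu f^\lambda_{\mu\nu}Q_\nu$ therefore have degree $n$.
The rim of $D$ consists of its first row and its first column, so it is
connected. Taking leading coefficients by (\ref{top}) and dividing by $2$, we
get
$$
Q_{D^-}=\sum_{\nu:\ \nu_1=n}f^\lambda_{\mu\nu}Q_{\nu^-}.
$$
Now $D^-$ is the set of boxes between $(2,q+2)$ and $(h,n)$. It is empty or of
type C, so it is strange by induction. The partitions $\nu^-$ in the sum are
pairwise different. By (F1), one of the numbers $f^\lambda_{\mu\nu}$ is $1$ and
the others are $0$. Hence $D$ is strange.
\end{proof}

This completes the proof of Theorem \ref{main}.

\medskip
\noindent{\bf Remark.} The proof of Lemma \ref{peel} also identifies $\nu$: if
$Q_D=Q_\nu$, then $\nu_k=|R_k|$, the number of diagonals containing at least
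$k$ boxes of $D$.

\begin{example}\rm
For $\lambda=\{6>5>4>3\}$ and $\mu=\{2>1\}$ the diagram $\DD$ is of type C.
Writing $k$ in the boxes of $R_k$ gives
$$
\young(1111,1222,1233,:234)
$$
and so $Q_{\lambda/\mu}=Q_\nu$ with $\nu=\{6>5>3>1\}$.
\end{example}

\end{document}
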